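\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amssymb}

\def \bbC{\mathbb C}
\def \rmd{\mathrm d}
\def \rme{\mathrm e}
\def \rmi{\mathrm i}
\def \cA{\mathcal A}
\def \cB{\mathcal B}
\def \cC{\mathcal C}
\def \cD{\mathcal D}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle #1|#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem*{example}{Example}

\begin{document}

\title[A factorized scalar product at $\Delta=-1/2$]{A factorized scalar product and\\
ground state of XXZ spin chain at $\Delta=-1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Razumov, Stroganov and Zinn-Justin which expresses by contour integrals an eigenvector of the inhomogeneous six-vertex transfer matrix at $q=\rme^{\pm2\pi\rmi/3}$. It is shown that the scalar product of their vector with any off-shell Bethe covector is a product of linear factors. The eigenvalue equation then reduces to Lagrange interpolation in the cubes of the Bethe parameters, and the $q$KZ equation is not needed. Their three theorems on the ground state of the XXZ spin chain of odd length are also proved, by direct arguments.
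\end{abstract}

\maketitle

\section{Introduction}

At the anisotropy $\Delta=-1/2$ the periodic XXZ spin chain of odd length has a very simple ground state energy \cite{Bax89,Str01}. Razumov and Stroganov \cite{RS01} noticed that the components of the ground state are integers related to alternating sign matrices. Similar observations were made for the Temperley--Lieb loop model \cite{BGN01}, and became accessible to proof when Di~Francesco and Zinn-Justin \cite{DZ05} turned to inhomogeneous transfer matrices. In the paper \cite{RSZ07}, Razumov, Stroganov and Zinn-Justin obtained integral formulae for the relevant eigenvector of the six-vertex model. They deduced that the ground state is integral, evaluated its alternating component, and related it to the loop model.

Their proof passes through the quantum Knizhnik--Zamolodchikov ($q$KZ) equation. One checks the exchange relations, establishes cyclicity with the help of a second integral formula, identifies the scattering matrices with values of the transfer matrix, and interpolates in the spectral parameter. The applications also use a computation with Bethe roots from the paper \cite{RS06} and a change of basis from the paper \cite{DZ07}. The later treatments of such integrals known to us \cite{FZ12,MHC19,HL20} rely on the $q$KZ equation as well. Supersymmetry \cite{YF04,HL18} gives the eigenvalue of the homogeneous model, but not these formulae for the components.

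Here we replace all these steps by one identity. The scalar product of the integral with the Bethe covector of parameters $w_1,\ldots,w_n$ is, up to a factor independent of them,
\[
\prod_{\ell}w_\ell\prod_{\ell\ne m}(q\,w_\ell-q^{-1}w_m).
\]
When $q^3=1$ the double product is, up to sign, the Vandermonde determinant of the $w_\ell^3$ divided by that of the $w_\ell$. The eigenvalue equation then says that a divided difference of order $n$ annihilates polynomials of degree less than $n$. The same computation covers the second integral formula and a twisted chain of even length, which leads directly to the loop model. We do not reprove the $q$KZ equation at generic $q$, since we make no use of it.

Several ingredients are borrowed. The reading of the eigenvalue equation as a linear system for scalar products is due to Belliard and Slavnov \cite{BS19}, and the averaging over cubic roots of unity to Stroganov \cite{Str01}. The Bethe vectors whose parameters are inhomogeneities form the basis of Maillet and Sanchez de Santos \cite{MS96}. Expansions of level one solutions over subsets appear in the paper \cite{RTVZ11}, and the product above has the form of a correlation function of level one currents \cite{FJ88}. Other debts are indicated where they occur.

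The paper is organized as follows. Section~\ref{s:2} fixes the notation and lists the standard facts that we use. The results are stated in Section~\ref{s:3}. Section~\ref{s:4} contains the scalar product formula and the proof of the eigenvalue equation. Section~\ref{s:5} is devoted to the homogeneous limit and its three applications.

\section{Six-vertex model and XXZ spin chain}\label{s:2}

\subsection{Six-vertex model}

Let $q\ne0,\pm1$, and put
\[
\kappa=q-q^{-1},\qquad t=-q^{-1},\qquad \tau=t+t^{-1},\qquad f(x,y)=\frac{q\,x-q^{-1}y}{x-y}.
\]
We work in $(\bbC^2)^{\otimes N}$. The $K$th sector is spanned by the basis vectors with $K$ down arrows, labeled by their positions $a_1<\ldots<a_K$. The vector with all arrows up is $\ket0$. Denoting by $p_i^\up$ and $p_i^\dn$ the projectors on the two states of site $i$, define
\[
L_i(y)=\begin{pmatrix}
(qy-q^{-1}z_i)\,p_i^\up+(y-z_i)\,p_i^\dn & \kappa z_i\,\sigma_i^-\\[.3em]
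\kappa y\,\sigma_i^+ & (y-z_i)\,p_i^\up+(qy-q^{-1}z_i)\,p_i^\dn
\end{pmatrix}
\]
and
\[
L_1(y)\cdots L_N(y)=\begin{pmatrix}\cA(y)&\cB(y)\\ y\,\cC(y)&\cD(y)\end{pmatrix},\qquad
T_s(y)=s^{-1}\cA(y)+s\,\cD(y).
\]
We shall also need the polynomials
\[
\alpha(y)=\prod_{i=1}^N(qy-q^{-1}z_i),\qquad \delta(y)=\prod_{i=1}^N(y-z_i),\qquad \lambda(y)=\prod_{i=1}^N(qz_i-q^{-1}y).
\]
The transfer matrix of the paper \cite{RSZ07} is $T_1(y)/\lambda(y)$.\footnote{In the notation of that paper $L_i(y)$ is proportional to $R_{i,0}(y/z_i)$, which is the order of spaces compatible with its exchange relation. With the order $R_{0,i}$ the transfer matrix is conjugated by a diagonal matrix, and the factors $z_{a_\ell}$ in Eq.~\eqref{e:int} must be omitted. The homogeneous model is unaffected.}

We recall two textbook formulae of the algebraic Bethe ansatz \cite{KBI93,Sla18}. By the Yang--Baxter equation the operators $\cB(w)$ commute with each other, and
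\begin{align*}
\cA(y)\cB(w)&=f(w,y)\,\cB(w)\cA(y)+\frac{\kappa y}{y-w}\,\cB(y)\cA(w),\\
\cD(y)\cB(w)&=f(y,w)\,\cB(w)\cD(y)-\frac{\kappa y}{y-w}\,\cB(y)\cD(w).
\end{align*}
The same holds for $\cC$ in place of $\cB$, with the products reversed. Hence the Bethe vectors and covectors
\[
\ket{w_1,\ldots,w_K}=\cB(w_1)\cdots\cB(w_K)\ket0,\qquad
\bra{w_1,\ldots,w_K}=\bra0\,\cC(w_1)\cdots\cC(w_K)
\]
are symmetric polynomials in their parameters, of degree at most $N-1$ in each.

The first formula gives the action of the diagonal operators. With $w_0=y$ it reads
\begin{equation}
\bra{w_1,\ldots,w_K}\,T_s(y)=\sum_{j=0}^K\frac{y}{w_j}\,
\frac{s^{-1}Y_\cA(w_j)+s\,Y_\cD(w_j)}{\prod_{0\le\ell\le K,\,\ell\ne j}(w_j-w_\ell)}\,
\bra{w_0,\ldots,\hat w_j,\ldots,w_K},\label{e:act}
\end{equation}
where the hat marks an omitted parameter and
\[
Y_\cA(x)=\alpha(x)\prod_{\ell=1}^K(q^{-1}x-q\,w_\ell),\qquad
Y_\cD(x)=\delta(x)\prod_{\ell=1}^K(q\,x-q^{-1}w_\ell).
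\]
It holds for $\cA$ and $\cD$ separately, and for vectors as well as covectors. The terms $j=0,1$ are read off from the commutation relations, and the others follow by symmetry.

The second formula gives the components:
\begin{equation}
\begin{aligned}
\ket{w_1,\ldots,w_K}_{a_1,\ldots,a_K}&=\operatorname{Sym}\prod_{\ell<m}f(w_\ell,w_m)\prod_\ell\beta_{a_\ell}(w_\ell),\\
\bra{w_1,\ldots,w_K}_{a_1,\ldots,a_K}&=\operatorname{Sym}\prod_{\ell<m}f(w_m,w_\ell)\prod_\ell\gamma_{a_\ell}(w_\ell).
\end{aligned}\label{e:coord}
\end{equation}
Here $\operatorname{Sym}$ is the sum over the $K!$ permutations of the parameters, and
\[
\beta_a(w)=\kappa z_a\prod_{i<a}(qw-q^{-1}z_i)\prod_{i>a}(w-z_i),\qquad
\gamma_a(w)=\kappa\prod_{i<a}(w-z_i)\prod_{i>a}(qw-q^{-1}z_i).
\]
It is obtained by induction on $N$, splitting off the first site and using the same symmetry argument.

\subsection{XXZ spin chain}\label{s:2.2}

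Let all $z_i$ be equal to $1$, and write $a=qy-q^{-1}$ and $b=y-1$. On two adjacent sites introduce
\[
\ket\cup=\ket{\dn\up}+t\,\ket{\up\dn},\qquad \bra\cap=t^{-1}\bra{\dn\up}+\bra{\up\dn},\qquad e=\ket\cup\bra\cap.
\]
Since $a+tb=\kappa y$ and $a+t^{-1}b=\kappa$, the matrix $L_i(y)$ is conjugate to $(a+b\,e_{0,i})P_{0,i}$ by a diagonal matrix in the auxiliary space $0$, where $P_{0,i}$ is the transposition. Expanding in $b$, we get
\[
T_s(y)=\Bigl(a^N+a^{N-1}b\sum_{i=1}^Ne_i+O(b^2)\Bigr)\sigma .
\]
Here $\sigma(v_1\otimes\cdots\otimes v_N)=v_2\otimes\cdots\otimes v_N\otimes\operatorname{diag}(s^{-1},s)v_1$ is the twisted rotation, $e_i=e_{i,i+1}$ for $i<N$, and $e_N=\sigma e_1\sigma^{-1}$.

For $q=\rme^{\pm2\pi\rmi/3}$ we have $\tau=1$ and $\lambda(y)=(a+b)^N$. Therefore
\begin{equation}
T_s(y)v=\lambda(y)v\ \text{ for all }y\quad\Longrightarrow\quad \sigma v=v,\qquad\sum_{i=1}^Ne_i\,v=Nv.\label{e:ham}
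\end{equation}
If moreover $s=1$, then $\sum_ie_i=N/4-H$, where
\[
H=-\frac12\sum_{i=1}^N\Bigl[\sigma_i^x\sigma_{i+1}^x+\sigma_i^y\sigma_{i+1}^y-\frac12\,\sigma_i^z\sigma_{i+1}^z\Bigr]
\]
is the periodic XXZ Hamiltonian at $\Delta=-1/2$. As in the paper \cite{RSZ07}, we take as known that for $N=2n+1$ the lowest eigenvalue of $H$ is $-3N/4$ and is attained in the $n$th sector \cite{YF04,HL18}. It is simple in this sector by the Perron--Frobenius theorem. We denote by $\psi$ the corresponding eigenvector with $\psi_{1,2,\ldots,n}=1$.

\subsection{Temperley--Lieb loop model}\label{s:2.3}

A link pattern $\pi$ is a noncrossing pairing of the points $1,\ldots,2n$ of a circle, regarded as an involution. The generator $e_i$ joins the former partners of $i$ and $i+1$ (mod $2n$) and then pairs $i$ with $i+1$. A closed loop has weight $\tau$. At $\tau=1$ the Perron--Frobenius eigenvalue of $\sum_ie_i$ is $2n$ and is simple. We denote by $\xi$ its eigenvector, normalized to $1$ on the pattern $\pi_0(i)=2n+1-i$. By uniqueness, $\xi$ is invariant under the reflection $i\mapsto2n+1-i$.

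We use the usual realization in the spin space with $N=2n$. The vector $\ket\pi$ is the tensor product of the vectors $\ket\cup$ placed on the pairs of sites $i<\pi(i)$. Contraction with $\bra\cap$ on two adjacent sites joins the arches ending there, or gives the factor $\tau$ if they are the same arch. For $s=t$ the operator $\sigma$ rotates the patterns. Thus the operators $e_1,\ldots,e_{2n}$ of Section~\ref{s:2.2} act on the $\ket\pi$ by the rule above.

The vectors $\ket\pi$ are linearly independent for every $q$. Indeed, the basis vector with down arrows at the left ends of the arches occurs in $\ket\pi$ with coefficient $1$, and all the others that occur have a larger sum of positions. For generic $q$ the $\ket\pi$ span the $U_q(\mathfrak{sl}_2)$ invariants \cite{FK97}, that is, the kernel in the $n$th sector of
\[
E=\sum_{i=1}^{2n}q^{\sigma_1^z+\cdots+\sigma_{i-1}^z}\,\sigma_i^+.
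\]

\section{Formulation of the main results}\label{s:3}

The four theorems below are those of the paper \cite{RSZ07}. In all of them $q=\rme^{\pm2\pi\rmi/3}$ and $N=2n+1$.

\subsection{Integral formulae}

For any $q$, $N$, $K$ and $\epsilon\in\{0,1\}$, let $\Psi^{K,\epsilon}$ be the vector of the $K$th sector with the components
\begin{equation}
\Psi^{K,\epsilon}_{a_1,\ldots,a_K}=W_{1,N}\oint\cdots\oint\prod_{\ell=1}^K\frac{\kappa z_{a_\ell}w_\ell^\epsilon\,\rmd w_\ell}{2\pi\rmi}\,
\frac{\prod_{\ell<m}(w_m-w_\ell)(q\,w_\ell-q^{-1}w_m)}
{\prod_{\ell}\bigl[\prod_{i\le a_\ell}(w_\ell-z_i)\prod_{i\ge a_\ell}(q\,w_\ell-q^{-1}z_i)\bigr]},\label{e:int}
\end{equation}
where $W_{k,l}=\prod_{k\le i<j\le l}(qz_i-q^{-1}z_j)$. All the variables run over one contour, which encloses the points $z_i$ and none of the points $q^{-2}z_i$. We write $[u^{a-1}]$ for the coefficient of $\prod_\ell u_\ell^{a_\ell-1}$, and put
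\[
F_K=\prod_{1\le\ell<m\le K}(u_m-u_\ell)(1+\tau u_m+u_\ell u_m).
\]

\begin{theorem}\label{t:1}
The components of $\Psi=\Psi^{n,1}$ are homogeneous polynomials of degree $n(n+1)$ in $z_1,\ldots,z_N$, and
\[
T_1(y)\Psi=\lambda(y)\Psi .
\]
The component of $\Psi$ with up arrows at $b_1<\ldots<b_{n+1}$ is also equal to\footnote{This is the second integral formula of the paper \cite{RSZ07}. The factor $(q-q^{-1})^n$ printed there should read $(q-q^{-1})^{n+1}$, as the case $n=0$ shows.}
\begin{equation}
\Psi^{n+1,0}_{b_1,\ldots,b_{n+1}}\prod_{i\notin\{b_1,\ldots,b_{n+1}\}}z_i.\label{e:dual}
\end{equation}
At $z_1=\cdots=z_N=1$ one has $\Psi=\kappa^{n^2}\psi$, and
\begin{equation}
\psi_{a_1,\ldots,a_n}=[u^{a-1}]\,F_n\prod_{\ell=1}^n(1+u_\ell+u_\ell^2)=[u^{b-1}]\,F_{n+1},\label{e:psi}
\end{equation}
where $b_1<\ldots<b_{n+1}$ is the sequence complementary to $a_1,\ldots,a_n$.
\end{theorem}

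\subsection{Integrality and alternating sign matrices}

\begin{theorem}\label{t:2}
All components of $\psi$ are integers.
\end{theorem}

Let $A(n)$ count the alternating sign matrices of size $n$, and let $A(n,r)$ count those whose first row has its $1$ in column $r$. By the theorems of Zeilberger \cite{Zei96a,Zei96b},
\[
A(n)=\prod_{j=0}^{n-1}\frac{(3j+1)!}{(n+j)!},\qquad
A(n+1,r)=A(n+1)\,\frac{\binom{n+r-1}{n}\binom{2n+1-r}{n}}{\binom{3n+1}{n}}.
\]

\begin{theorem}\label{t:3}
One has $\psi_{1,3,\ldots,2n-1}=A(n)$. More generally,
\[
\sum_{\eta\in\{0,1\}^n}x^{\eta_1+\cdots+\eta_n}\,\psi_{1+\eta_1,3+\eta_2,\ldots,2n-1+\eta_n}=\sum_{r=1}^{n+1}A(n+1,r)\,x^{r-1}.
\]
\end{theorem}

\subsection{Relation to the loop model}

\begin{theorem}\label{t:4}
For $k=1,\ldots,n$ the ground state $\psi$ of size $2n+1$ and the vector $\xi$ of size $2n$ satisfy
\[
\psi_{1,3,\ldots,2k-3,2k,2k+1,\ldots,2n-1}=\sum_{\pi:\ \pi(1)\le2k}\xi_\pi .
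\]
\end{theorem}

\section{Scalar products and the eigenvalue equation}\label{s:4}

The integral \eqref{e:int} is a polynomial in the $z_i$. Indeed, it is a sum of residues at $w_\ell=z_{i_\ell}$, with distinct $i_\ell\le a_\ell$. In each of them the denominators $qz_{i_\ell}-q^{-1}z_j$ cancel against distinct factors of $W_{1,N}\prod_\ell z_{a_\ell}$. So the only possible poles lie on the hyperplanes $z_i=z_j$. These pass through $(1,\ldots,1)$, where the integral is holomorphic, and hence there are no poles. Counting degrees shows that $\Psi^{n,1}$ is homogeneous of degree $n(n+1)$ for $N=2n+1$.

In the proofs we may therefore assume that the $z_i$ are generic, so that the $2N$ points $z_i$, $q^{-2}z_i$ are distinct.

\subsection{The scalar product}

\begin{proposition}\label{p:1}
For any $q\ne0,\pm1$ and $N\ge2K-1+\epsilon$ one has
\begin{equation}
\braket{w_1,\ldots,w_K}{\Psi^{K,\epsilon}}=\kappa^KW_{1,N}\prod_{\ell}w_\ell^\epsilon\prod_{\ell\ne m}(q\,w_\ell-q^{-1}w_m).\label{e:sp}
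\end{equation}
For generic $z_i$ the Bethe covectors span the dual of the $K$th sector.
\end{proposition}

\begin{proof}
For a $K$-element set $I\subset\{1,\ldots,N\}$ write $z_I=(z_i)_{i\in I}$. By Eq.~\eqref{e:coord}, the sum of the integrand of Eq.~\eqref{e:int} over permutations of the $w_\ell$ is a component of
\[
\prod_{\ell\ne m}(w_\ell-w_m)\prod_\ell\frac{w_\ell^\epsilon}{\alpha(w_\ell)\delta(w_\ell)}\;\ket{w_1,\ldots,w_K}.
\]
Taking the residues at the zeros of $\delta$, we obtain
\begin{equation}
\Psi^{K,\epsilon}=W_{1,N}\sum_I\frac{\prod_{i\in I}z_i^\epsilon}{M_I}\,\ket{z_I},\qquad
M_I=\prod_{i\in I}\Bigl[\alpha(z_i)\prod_{j\notin I}(z_i-z_j)\Bigr].\label{e:res}
\end{equation}

Since $Y_\cD(z_i)=0$, Eq.~\eqref{e:act} shows that $\bra{z_I}$ and $\ket{z_I}$ are eigenvectors of $\cD(y)$ with the eigenvalue $\prod_{i\in I}(qy-q^{-1}z_i)\prod_{j\notin I}(y-z_j)$. This polynomial determines $I$, so $\braket{z_I}{z_J}=0$ for $I\ne J$.

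Next, $\beta_a(z_i)=0$ for $i>a$, and $\gamma_a(z_i)=0$ for $i<a$. A term of Eq.~\eqref{e:coord} for $\ket{z_I}$ can thus be nonzero only if $\sum_\ell a_\ell\ge\sum_{i\in I}i$, and a term for $\bra{z_I}$ only if the opposite inequality holds. In the case of equality each $z_i$ must sit at site $i$. Hence $\braket{z_I}{z_I}$ consists of a single term:
\[
\braket{z_I}{z_I}=\prod_{\substack{i,j\in I\\ i\ne j}}f(z_i,z_j)\prod_{i\in I}\beta_i(z_i)\gamma_i(z_i)
=\kappa^KM_I\prod_{\substack{i,j\in I\\ i\ne j}}(qz_i-q^{-1}z_j).
\]
It is nonzero, so the $\bra{z_I}$ form a basis of the dual of the sector. Together with Eq.~\eqref{e:res} it also proves Eq.~\eqref{e:sp} at the points $z_I$.

It remains to interpolate. Both sides of Eq.~\eqref{e:sp} are symmetric and of degree at most $N-1$ in each variable. Both vanish when two of the variables are $z_i$ and $q^{-2}z_i$. This is clear for the right-hand side. For the left-hand side, a nonzero term of Eq.~\eqref{e:coord} would have $z_i$ at a site $\le i$ and $q^{-2}z_i$ at a different site $\ge i$, and would then contain the factor $f(q^{-2}z_i,z_i)=0$.

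Suppose that the two sides agree whenever $m+1$ of the variables are distinct inhomogeneities, as they do for $m+1=K$. Set $m$ variables equal to $z_{i_1},\ldots,z_{i_m}$. As a polynomial in one more variable, the difference vanishes at the other $N-m$ points $z_j$ and at the $m$ points $q^{-2}z_{i_\ell}$. Hence it is zero. Descending to $m=0$, we obtain Eq.~\eqref{e:sp}.
\end{proof}

\begin{example}
For $N=3$ the components of $\Psi^{1,1}$ are $z_1(qz_2-q^{-1}z_3)$, $z_2(q^{-2}z_3-q^2z_1)$ and $z_3(qz_1-q^{-1}z_2)$. In $\sum_a\gamma_a(w)\Psi^{1,1}_a$ the terms in $w^2$ and $w^0$ cancel, and what remains is $\kappa W_{1,3}\,w$.
\end{example}

\subsection{The eigenvalue equation}

\begin{proposition}\label{p:2}
Let $q=\rme^{\pm2\pi\rmi/3}$, let $N=2K-1+\epsilon$ or $N=2K+\epsilon$, and put $s=(-1)^{N+1}q^{N+K+1+\epsilon}$. Then $T_s(y)\Psi^{K,\epsilon}=\lambda(y)\Psi^{K,\epsilon}$.
\end{proposition}

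\begin{proof}
Put $Q(x)=\prod_{\ell=1}^K(x-w_\ell)$, $h(x)=\delta(x)Q(q^2x)$ and $c=1+\epsilon$. Since $q^3=1$,
\[
Y_\cD(x)=q^{-K}h(x),\qquad \lambda(x)Q(x)=(-q)^Nh(qx),\qquad Y_\cA(x)=q^{K-N}h(q^2x).
\]
With our choice of $s$ this gives
\[
s^{-1}Y_\cA(x)+s\,Y_\cD(x)-\lambda(x)Q(x)=(-1)^{N+1}q^{N+c}\bigl[h(x)+q^{-c}h(qx)+q^{-2c}h(q^2x)\bigr].
\]
The bracket contains only powers of $x$ congruent to $c$ modulo $3$, and $\deg h=N+K<3K+c$. So the whole expression is $x^cp(x^3)$ for a polynomial $p$ of degree less than $K$. As $Q$ vanishes at $w_1,\ldots,w_K$, Eq.~\eqref{e:act} becomes
\[
\bra{w_1,\ldots,w_K}\bigl(T_s(y)-\lambda(y)\bigr)
=y\sum_{j=0}^K\frac{w_j^\epsilon\,p(w_j^3)}{\prod_{\ell\ne j}(w_j-w_\ell)}\,\bra{w_0,\ldots,\hat w_j,\ldots,w_K}.
\]
Now $(qx-q^{-1}x')(qx'-q^{-1}x)=-(x^2+xx'+x'^2)$, so Proposition~\ref{p:1} gives
\[
\braket{w_0,\ldots,\hat w_j,\ldots,w_K}{\Psi^{K,\epsilon}}=\frac{G}{w_j^\epsilon\prod_{\ell\ne j}(w_j^2+w_jw_\ell+w_\ell^2)},
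\]
with $G$ independent of $j$. Therefore
\[
\bra{w_1,\ldots,w_K}\bigl(T_s(y)-\lambda(y)\bigr)\ket{\Psi^{K,\epsilon}}
=y\,G\sum_{j=0}^K\frac{p(w_j^3)}{\prod_{\ell\ne j}(w_j^3-w_\ell^3)}=0,
\]
because the last sum is the coefficient of degree $K$ in the Lagrange formula for $p$. Since the Bethe covectors span, the proposition follows.
\end{proof}

We shall use three cases:
\[
(N,K,\epsilon,s)=(2n+1,\,n,\,1,\,1),\qquad(2n+1,\,n+1,\,0,\,1),\qquad(2n,\,n,\,1,\,t).
\]
The first one is the eigenvalue equation of Theorem~\ref{t:1}.

\subsection{The second integral formula}

Let $N=2n+1$, and let $J$ act on each site $i$ by $\ket\up\mapsto z_i\ket\dn$, $\ket\dn\mapsto\ket\up$. Conjugating $L_i(y)$ by $J$ has the same effect as conjugating it by $\left(\begin{smallmatrix}0&1\\y&0\end{smallmatrix}\right)$ in the auxiliary space. Hence $J$ commutes with $T_1(y)$. The vector $J\Psi^{n+1,0}$ has the components \eqref{e:dual}, and by Proposition~\ref{p:2} it satisfies the same equations as $\Psi$.

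At $z_i=1$ the solutions of these equations in the $n$th sector form a space of dimension at most one, by Eq.~\eqref{e:ham} and the simplicity of the ground state. This remains true for nearby $z_i$. So it suffices to compare one nonzero component, which we do as in the paper \cite{RSZ07}. For $a_\ell=\ell$ only the poles $w_\ell=z_\ell$ contribute to Eq.~\eqref{e:int}, and for all $N$, $K$, $\epsilon$
\begin{equation}
\Psi^{K,\epsilon}_{1,\ldots,K}=(z_1\cdots z_K)^\epsilon\,W_{1,K}\,W_{K+1,N}.\label{e:base}
\end{equation}
The integrand of $\Psi^{n+1,0}_{n+1,\ldots,N}$ is $O(w_\ell^{-2})$ at infinity, and outside the contour only the poles $w_\ell=q^{-2}z_{n+\ell}$ contribute. Each variable produces a factor $q^{2n}$ and each pair of variables a factor $q^{-4}$. These cancel, leaving $W_{1,n}W_{n+1,N}$. After multiplication by $z_1\cdots z_n$ this is $\Psi_{1,\ldots,n}$, which proves Eq.~\eqref{e:dual}.

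\section{Homogeneous limit and applications}\label{s:5}

\subsection{Coefficient formulae}

Set $z_i=1$ and substitute $w_\ell=(1+tu_\ell)/d_\ell$, where $d_\ell=1+t^{-1}u_\ell$. Then
\begin{gather*}
w_\ell-1=\kappa u_\ell/d_\ell,\qquad q\,w_\ell-q^{-1}=\kappa/d_\ell,\qquad \rmd w_\ell=\kappa\,\rmd u_\ell/d_\ell^2,\\
(w_m-w_\ell)(q\,w_\ell-q^{-1}w_m)=\kappa^2(u_m-u_\ell)(1+\tau u_m+u_\ell u_m)/(d_\ell d_m)^2,
\end{gather*}
and Eq.~\eqref{e:int} takes the form
\begin{equation}
\Psi^{K,\epsilon}_{a_1,\ldots,a_K}=\kappa^{\binom K2+\binom{N-K}2}\,[u^{a-1}]\,F_K\prod_{\ell=1}^K(1+tu_\ell)^\epsilon(1+t^{-1}u_\ell)^{N+1-2K-\epsilon}.\label{e:hom}
\end{equation}
By Eq.~\eqref{e:base}, the power of $\kappa$ in front is the component $\Psi^{K,\epsilon}_{1,\ldots,K}$.

For $q=\rme^{\pm2\pi\rmi/3}$ and $N=2n+1$, Eq.~\eqref{e:ham} shows that $\sigma\Psi=\Psi$ and $H\Psi=-\frac{3N}4\Psi$. Hence $\Psi=\kappa^{n^2}\psi$, and Eq.~\eqref{e:hom} gives both expressions \eqref{e:psi}. This completes the proof of Theorem~\ref{t:1}. Theorem~\ref{t:2} follows, since the polynomials in Eq.~\eqref{e:psi} have integer coefficients.

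\subsection{Proof of Theorem \ref{t:3}}

Put $\bra{\mu,\nu}=\mu\bra{\dn\up}+\nu\bra{\up\dn}$, and consider the homogeneous polynomial of degree $n$
\[
Z(\mu,\nu)=\bigl(\bra{\mu,\nu}^{\otimes n}\otimes\bra\up\bigr)\,\psi .
\]
The sum in Theorem~\ref{t:3} is $Z(1,x)$. In the paper \cite{RS06} it was identified with Baxter's $Q$-polynomial by means of the Bethe roots. We get its functional equation directly, by a version of Baxter's pair propagation through a vertex \cite{Bax82}.

The product of the off-diagonal weights is $\kappa^2y=a^2+ab+b^2$. Using this, and applying the covectors to each matrix entry, we find
\[
\bra{a,-b}\,L_1L_2=\begin{pmatrix}a^2\bra{b,a+b}&0\\ *&-b^2\bra{a+b,a}\end{pmatrix},\qquad
\bra\up\,L_N=\begin{pmatrix}a\bra\up&0\\ *&b\bra\up\end{pmatrix}.
\]
The trace of a product of triangular matrices involves only their diagonals. So the equation $T_1(y)\psi=(a+b)^N\psi$ gives
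\[
(a+b)^NZ(a,-b)=a^NZ(b,a+b)+(-1)^nb^NZ(a+b,a).
\]
This relation is homogeneous and $b/a$ takes infinitely many values, so we may put $a=1$, $b=-x$:
\[
(1-x)^NZ(1,x)=Z(-x,1-x)-(-1)^nx^NZ(1-x,1).
\]
Differentiate $n+1$ times. The first term on the right disappears. The result has degree at most $2n$ and is divisible by $(1-x)^n$ and by $x^n$, so it is a constant multiple of $x^n(1-x)^n$. By Taylor's formula at $x=1$, the left-hand side is then a multiple of $\int_1^x(x-v)^nv^n(1-v)^n\,\rmd v$. The substitution $v=1-\rho+x\rho$ gives
\begin{equation}
Z(1,x)=\mathrm{const}\int_0^1\rho^n(1-\rho)^n(1-\rho+x\rho)^n\,\rmd\rho.\label{e:beta}
\end{equation}
Evaluating two beta integrals, we obtain
\[
Z(1,1)=\frac{n!\,(3n+1)!}{(2n)!\,(2n+1)!}\,Z(1,0)=\frac{A(n+1)}{A(n)}\,Z(1,0).
\]

Now $Z(1,0)=\psi_{1,3,\ldots,2n-1}$. On the other hand, as observed in the paper \cite{RSZ07}, $Z(1,1)$ is the component $\psi_{1,3,\ldots,2n+1}$ in size $2n+3$. Indeed, in Eq.~\eqref{e:psi} for that component we may set $u_1=0$, which leaves a factor $u_m(1+u_m)$ for every other variable. Induction from $\psi_1=1$ gives $Z(1,0)=A(n)$ and $Z(1,1)=A(n+1)$. Finally, the coefficient of $x^{r-1}$ in Eq.~\eqref{e:beta} is proportional to $\binom{n+r-1}{n}\binom{2n+1-r}{n}$, and hence equals $A(n+1,r)$. \qed

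\subsection{Proof of Theorem \ref{t:4}}

By Eq.~\eqref{e:hom}, the normalized homogeneous limit of $\Psi^{n,1}$ in size $N=2n$ is the vector $\phi$ with the components
\begin{equation}
\phi_{a_1,\ldots,a_n}=[u^{a-1}]\,F_n\prod_{\ell=1}^n(1+tu_\ell).\label{e:phi}
\end{equation}

\begin{proposition}\label{p:3}
At $q=\rme^{\pm2\pi\rmi/3}$ one has $\phi=\sum_\pi\xi_\pi\ket\pi$.
\end{proposition}

\begin{proof}
First let $q$ be generic. The scalar product \eqref{e:sp} with $\epsilon=1$ vanishes at $w_n=0$. Since the Bethe covectors span, $\cC(0)\Psi^{n,1}=0$ for generic, and hence for all, $z_i$. At $z_i=1$ the definition of $L_i$ shows that $\cC(0)$ is a nonzero multiple of $E$ on each sector. So $\phi$ is a combination of the $\ket\pi$. These vectors are always independent, so this property is expressed by the vanishing of minors which are Laurent polynomials in $q$. Therefore it holds for every $q$.

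At $q=\rme^{\pm2\pi\rmi/3}$, Proposition~\ref{p:2} and Eq.~\eqref{e:ham} with $s=t$ give $\sum_ie_i\phi=2n\phi$. Hence the coefficients of $\phi$ are proportional to the $\xi_\pi$. Only $\ket{\pi_0}$ contributes to $\phi_{1,\ldots,n}=1$, which fixes the normalization.
\end{proof}

Put $j=n-k$. As in the paper \cite{RSZ07}, rotation by $2k$ sites turns the indices of Theorem~\ref{t:4} into
\[
(a_1,\ldots,a_n)=(1,3,\ldots,2j-1,\ 2j+2,2j+4,\ldots,2n-2,\ 2n+1).
\]
Since $1+u+u^2=(1+tu)(1+t^{-1}u)$, Eqs.~\eqref{e:psi} and \eqref{e:phi} give
\[
\psi_{a_1,\ldots,a_n}=\sum_{\eta\in\{0,1\}^n}t^{-\eta_1-\cdots-\eta_n}\,\phi_{a_1-\eta_1,\ldots,a_n-\eta_n}.
\]
All the sequences on the right are strictly increasing, and the coefficient \eqref{e:phi} vanishes if an index is $0$ or $2n+1$. The right-hand side is therefore $t^{-1}$ times the contraction of $\phi$ with the following covector. There are caps $\bra\cap$ on the pairs of sites
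\[
(2,3),\ldots,(2j-2,2j-1)\qquad\text{and}\qquad(2j+1,2j+2),\ldots,(2n-3,2n-2),
\]
and arrows $\dn,\up,\up,\dn$ on the sites $1$, $2j$, $2n-1$, $2n$. For $j=0$ the first two arrows are absent.

We evaluate this on $\ket\pi$. Closed loops have weight $1$, and the caps reduce $\pi$ to a link pattern on the uncapped sites. If $2n$ becomes joined to $2n-1$, the value is $t^{-1}\cdot t=1$. If it becomes joined to $1$ (with $j\ge1$), the value is $0$, because both arrows point down.

To decide between the two cases, note that $m=\pi(2n)$ is odd. If $m>2j$, the set $\{m,\ldots,2n\}$ is closed under $\pi$ and under the caps, so the path from $2n$ ends at $2n-1$. If $m<2j$, the same is true of $\{1,\ldots,m\}\cup\{2n\}$, and the path ends at $1$. By Proposition~\ref{p:3} we conclude that
\[
\psi_{a_1,\ldots,a_n}=\sum_{\pi:\ \pi(2n)>2n-2k}\xi_\pi .
\]
The reflection $i\mapsto2n+1-i$ turns the condition into $\pi(1)\le2k$. \qed

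\section{Conclusion}

The integrals of Razumov, Stroganov and Zinn-Justin are characterized by their scalar products \eqref{e:sp} with Bethe covectors. In this description the eigenvalue equation at $q=\rme^{\pm2\pi\rmi/3}$ becomes the vanishing of one divided difference, for the odd periodic chain and the even twisted chain alike. Its proof uses only the two standard formulae \eqref{e:act} and \eqref{e:coord}. The component $A(n)$ then comes from a beta integral, and the relation to the loop model from following a single path.

\end{document}
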